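# Logarithmic Correction Exponents without Assumptions on the Locus of Fisher Zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling relation between the logarithmic exponents of the specific heat and of the Fisher zeros is given a rigorous basis and amended. For $\alpha>0$ it follows from positivity of the Gibbs weights alone, and an unconditional finite-size law results for the four-state Potts model. For $\alpha=0$ the accepted alternative, one extra logarithm or none, is replaced by a single relation which involves the jump in the specific heat and permits fractional powers. Sharp bounds valid for any arrangement of the zeros are proved. The amplitude of their density is determined, and a universal drift of the impact angle in four dimensions is predicted.

---

In 2006, Kenna, Johnston and Janke proposed scaling relations for the exponents of multiplicative logarithmic corrections [1,2]. Let $\hat\alpha$, $\hat\nu$ and $\hat q$ be these exponents for the specific heat, the correlation length and its finite-size counterpart. Their thermal relation in $d$ dimensions is

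$$
\hat\alpha=\begin{cases}1+d(\hat q-\hat\nu)&\text{if }\alpha=0\text{ and }\phi\ne\pi/4,\\ d(\hat q-\hat\nu)&\text{otherwise,}\end{cases}\tag{1}
$$

where $\phi$ is the angle at which the Fisher zeros meet the real axis. This remains the standard form [3]. Its derivation assumes finite-size scaling (FSS) at complex temperature and a line of zeros. Here we determine what can be proved from the behaviour at real temperatures, and find that (1) is incomplete.

Set $t=\beta-\beta_c$, so that angles are measured from the low-temperature axis, and let $V=L^d$. We consider partition functions

$$
Z_L(t)=\int e^{tE}\,d\mu_L(E),\qquad \mu_L\ge0,\quad |E|\le cV. \tag{2}
$$

Throughout, $c$ denotes positive constants which may change from line to line, and $\ell=\ln(1/r)$. The symbols $\simeq$ and $\asymp$ mean that a ratio tends to one or stays between positive constants, respectively. We suppose that $f_L=V^{-1}\ln Z_L$ converges for real $t$ to a limit $f$. Near $t=0$ we take $f'$ to be continuous, and the specific heat $C=f''$ to be continuous for $t\neq0$.

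Let $t_j(L)$ be the zeros in the upper half-plane, ordered by modulus, and let $n_L(r)$ count those with $|t_j|\le r$. Let $m$ be any limit point of the measures $V^{-1}\sum_j\delta_{t_j}$, and put $G(r)=m(|z|\le r)$. With $\nu d=2-\alpha$, the scaling form for $t_j$ which underlies (1) in Ref. [2] states that

$$
G(r)=r^{2-\alpha}\ell^{\,\hat g+o(1)},\qquad \hat g=d(\hat q-\hat\nu). \tag{3}
$$

We take (3) as the definition of $\hat g$, and so of $\hat q$, without assuming that this exponent exists.

When $\alpha=0$, the even and odd parts of the specific heat must be distinguished. In that case we assume, for $r=|t|\to0$,

$$
\begin{gathered}
C(t)=\bar C(r)+\tfrac12J(r)\operatorname{sgn}t+o(\ell^{\hat g_0}),\\
r\bar C'(r)\simeq-a\,\ell^{\hat\alpha-1},\qquad J(r)\simeq J_0\,\ell^{\hat\jmath},\qquad \hat g_0=\max(\hat\alpha-1,\hat\jmath),
\end{gathered}\tag{4}
$$

with $a>0$ and $J_0\ne0$. One of $\bar C'$ and $J$ may vanish, and its exponent is then $-\infty$. Thus $\hat\alpha>0$ is the usual exponent, $\hat\alpha=0$ is a double logarithm, $\hat\alpha<0$ is a cusp, and $\hat\jmath$ describes the jump across the transition. Define

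$$
\mathcal A(r)=r\bar C'(r)+\frac{i}{\pi}J(r),\qquad G_0(r)=\frac{r^2|\mathcal A(r)|}{4},\qquad 2\phi=\lim_{r\to0}\arg\mathcal A(r). \tag{5}
$$

Then $G_0\asymp r^2\ell^{\hat g_0}$ and $\pi/4\le\phi\le3\pi/4$. We say that the zeros have impact angle $\vartheta$ if $\int_{|z|\le r}|\arg z-\vartheta|\,dm=o(G(r))$. This is weaker than lying on a line.

Our aim is to prove the following four statements.

**(A)** If $0<\alpha<1$ and $C(r)+C(-r)\asymp r^{-\alpha}\ell^{\hat\alpha}$, then $G(r)\asymp r^{2-\alpha}\ell^{\hat\alpha}$, so that $\hat g=\hat\alpha$. For the square-lattice four-state Potts model on the $L\times L$ torus, with correlation length $\xi(t)$, one has unconditionally

$$
\xi(|t_j(L)|)\asymp L/\sqrt j,\qquad 1\le j\le cL^2. \tag{6}
$$

**(B)** If (4) holds, then for any arrangement of the zeros

$$
\max(\hat\alpha-1,\hat\jmath)\le\hat g\le\max(\hat\alpha,0), \tag{7}
$$

where $\hat g$ stands for both the lower and the upper limit of $\ln(G/r^2)/\ln\ell$. Every triple with $\max(\hat\alpha-1,0)<\hat\jmath\le\hat g\le\hat\alpha$ occurs for some partition function (2).

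**(C)** If (4) holds, then

$$
\limsup_{r\to0}G(r)/G_0(r)\ge1, \tag{8}
$$

with equality if and only if the zeros have an impact angle. That angle is then $\phi$, and $G\simeq G_0$.

**(D)** If (4) holds, the relation which replaces (1) is

$$
d(\hat q-\hat\nu)=\max(\hat\alpha-1,\hat\jmath). \tag{9}
$$

It is valid under any one of three conditions: $\hat\jmath=\hat\alpha\ge0$; the zeros have an impact angle; or the interaction has finite range and obeys the real-temperature FSS condition (24) below.

For zeros on a line with a power-law density, the dependence of the logarithm and the jump on the angle goes back to Fisher, Abe, and Grossmann and Rosenhauer [4]. The scaling of individual zeros is treated in Refs. [5]. Logarithmic scaling relations have been revisited by renormalization-group methods in Refs. [6]. The second of these questions the companion relation for $\hat\eta$, which we do not consider.

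Our tools are classical. The inequality $|Z(x+iy)|\le Z(x)$ is the ridge property of probability theory [7]. The contrast between integer and non-integer $2-\alpha$ is that of Lindelöf's theorems on entire functions, and the Tauberian step in (C) is of Valiron–Titchmarsh type [8,9]. The block conditioning in (D) is borrowed from proofs of local limit theorems [10]. We now take the statements in turn.

The starting point for (A) is the function

$$
D_L(r)=\ln\frac{Z_L(r)Z_L(-r)}{Z_L(0)^2},
$$

which is even, convex, zero at the origin and at most $cV|r|$. Jensen's formula, the ridge property and convexity give

$$
2\int_0^r n_L(s)\frac{ds}{s}=\int_0^{2\pi}\ln\left|\frac{Z_L(re^{i\theta})}{Z_L(0)}\right|\frac{d\theta}{2\pi}
\le\int_0^{2\pi}D_L(r\cos\theta)\frac{d\theta}{4\pi}\le\frac{D_L(r)}{\pi}. \tag{10}
$$

In particular,

$$
n_L(r)\le D_L(er)/2\pi\le cVr. \tag{11}
$$

In the other direction, $Z_L$ is entire of exponential type, so Hadamard's factorization gives

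$$
D_L(r)=2\sum_j\ln\left|1-\frac{r^2}{t_j^2}\right|\le4\int_0^\infty\frac{r^2n_L(s)}{s(s^2+r^2)}\,ds .
$$

Split this integral at $r/K$ and $Kr$, with $K>1$. Use (10) and convexity on the first part, and (11) on the last. The result is

$$
D_L(r)\le\frac{2D_L(r)}{\pi K}+8\,n_L(Kr)\ln K+\frac{2r^2}{\pi}\int_{Kr}^\infty\frac{D_L(es)}{s^3}\,ds. \tag{12}
$$

Suppose that $D_L(s)\le c_0(s/r)^{2-\epsilon}D_L(r)$ for all $s\ge r$, where $0<\epsilon\le1$. The last term of (12) is then at most $cK^{-\epsilon}D_L(r)$. Hence, for a large $K$ depending only on $c_0$ and $\epsilon$,

$$
n_L(Kr)\ge D_L(r)/(16\ln K). \tag{13}
$$

Under the hypothesis of (A), $D_L(r)/V$ converges locally uniformly to a function of order $r^{2-\alpha}\ell^{\hat\alpha}$ near zero, and $D_L(s)\le cVs$ everywhere. For each small $r$ the growth condition therefore holds once $L$ is large, with $\epsilon=\alpha/2$ and with $c_0$ independent of $r$. Letting $L\to\infty$ in (11) and (13) proves the first part of (A).

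The same inequalities locate individual zeros. Let $P>0$ satisfy $c\le P(s)/P(r)\le c'(s/r)^{2-\epsilon}$ for $0<r\le s\le r_0$. Suppose that, for some $r_L\to0$ with $VP(r_L)\asymp1$,

$$
D_L(r)\asymp VP(r)\qquad(r_L\le r\le r_0). \tag{14}
$$

We claim that

$$
VP(|t_j|)\asymp j\qquad(1\le j\le cV). \tag{15}
$$

The growth condition holds throughout the range of (14), because $D_L(s)\le cVs$ beyond $r_0$ and $P(r)\ge cr^{2-\epsilon}$. Applying (13) at a fixed small $r$ shows that $|t_j|\le r_0/e$ for $j\le cV$.

If $e|t_j|\ge r_L$, then (11) gives $j\le cVP(|t_j|)$. If not, (11) and convexity give $j\le c|t_j|/r_L$. Then $|t_j|\asymp r_L$ and $j$ is bounded, so the same inequality holds. Conversely, $VP(|t_j|)\le c$ when $|t_j|\le2Kr_L$. Otherwise (13) at $r=|t_j|/2K$ gives $j\ge cVP(|t_j|)$. This proves (15).

We now verify (14) for the four-state Potts model, using its random-cluster representation with $p=1-e^{-\beta}$. Let $\Delta_p(R)$ be the difference between the probabilities, under wired and free boundary conditions, that the central edge of a box of radius $R$ is open. Write $\Delta=\Delta_{p_c}$. Duminil-Copin and Manolescu [11] define a characteristic length which they prove comparable to the correlation length, so we denote it by $\xi$. On both sides of the transition they show that

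$$
\Delta_p(\xi)\asymp\Delta(\xi)\asymp\frac1{|t|\xi^2},\qquad C(t)\asymp\sum_{R\le\xi}R\,\Delta(R)^2 .
$$

Chen *et al.* [12] obtain their Theorem 1.2 from scale-to-scale estimates, which give $\Delta(R')/\Delta(R)=(R/R')^{1/2+o(1)}$ as $R'/R\to\infty$, uniformly in $R$.

Together these imply $\xi(r)\asymp\xi(-r)$ and $C\asymp t^{-2}\xi^{-2}$. They also imply that $P=\xi^{-2}$ obeys the bounds required above, with $P(Kr)/P(r)=K^{4/3+o(1)}$ uniformly in $r$. Integrating $C$, we obtain

$$
f'(r)-f'(-r)\asymp r^{-1}\xi^{-2}\asymp\Delta(\xi). \tag{16}
$$

Now $f_L'$ and $f'$ are $2/p$ times the probability that an edge is open, on the torus and in the plane respectively. Comparison of boundary conditions gives $|f_L'-f'|\le c\Delta_p(L/3)$.

For $p<p_c$ and $R>2\xi$, reveal the cluster of the wired boundary of the box of radius $R$, stopping at the concentric box of radius $\xi$. If the cluster does not reach the inner box, the remaining domain has a free boundary. The conditional probability that the central edge is open is then at most its value in the free box of radius $R$. If the cluster does reach the inner box, the conditional probability exceeds that value by at most $\Delta_p(\xi)$.

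The latter event is increasing in $p$. By the critical crossing estimates, which are uniform in boundary conditions [13], its probability is at most $c(\xi/R)^{c'}$. Therefore

$$
\Delta_p(R)\le c(\xi/R)^{c'}\Delta_p(\xi).
$$

For $p>p_c$ the same follows by revealing the dual cluster of the free boundary.

Consequently (16) also holds for $f_L$ whenever $\xi(r)$ is less than a small fixed fraction of $L$. By convexity,

$$
\tfrac r2\left[f_L'(r/2)-f_L'(-r/2)\right]\le D_L(r)/V\le r\left[f_L'(r)-f_L'(-r)\right],
$$

which gives (14) with $\xi(r_L)\asymp L$. Then (15) is (6). In the sense of (3), this proves $\hat q=0$ for the model without knowledge of $\hat\nu$.

We turn to $\alpha=0$. Since $C\ge0$, (4) forces $\hat\jmath\le\max(\hat\alpha,0)$. Then (11) gives

$$
G(r)\le r^2\ell^{\max(\hat\alpha,0)+o(1)}, \tag{17}
$$

which is the upper bound in (7). The lower bound cannot come from (12), because the growth condition now fails. We use the argument principle instead.

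Let $W$ be analytic on the closed upper half-plane, with $|W(z)|\le c(1+|z|)^{-2-\epsilon}$. Multiply the Hadamard expansion

$$
\frac{Z_L'(x)}{Z_L(x)}=\text{const}+2\operatorname{Re}\sum_j\left[\frac1{x-t_j}+\frac1{t_j}\right]
$$

by $W(x)$ and integrate over the real line. The bound on $E$ gives $\operatorname{Im}t_j\ge c/V$. The $j$th term therefore has absolute integral $O(|t_j|^{-2})$ at fixed $L$, and (11) justifies termwise integration. Residues give $V^{-1}\sum_jW(t_j)=(2\pi i)^{-1}\int Wf_L'\,dx$.

As $L\to\infty$, (11) controls the tail of the sum, and $f_L'\to f'$ boundedly almost everywhere by convexity. Hence

$$
\int W\,dm=\frac1{2\pi i}\int_{-\infty}^\infty W(x)f'(x)\,dx. \tag{18}
$$

Since $\int W\,dx=\int xW\,dx=0$, any linear function may be subtracted from $f'$. After rescaling,

$$
\int W(z/r)\,dm=\frac{r}{2\pi i}\int_{-\infty}^\infty W(x)\left[f'(rx)-f'(0)-rx\bar C(r)\right]dx. \tag{19}
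$$

This extends to functions which are singular at the origin and satisfy

$$
|W(z)|\le c|z|^{-2}\min(|z|^{\epsilon},|z|^{-\epsilon}),\qquad 0<\epsilon<1 .
$$

Indeed, apply (19) to $W(z+i\delta)$ and let $\delta\to0$, using (4) and (17) for dominated convergence.

For small $|rx|$, the bracket in (19) is $r\int_0^x[C(ry)-\bar C(r)]\,dy$. By (4), after division by $r|\mathcal A(r)|$ it tends to

$$
(x\ln|x|-x)\cos2\phi+\tfrac\pi2|x|\sin2\phi .
$$

The quotient is bounded by $c|x|\max(|x|^{\epsilon/2},|x|^{-\epsilon/2})$. For small $|rx|$ this is Potter's bound for slowly varying functions [9]. Elsewhere it holds because $f'$ is bounded and $|x|\ge c/r$.

Put $M=\int_0^\infty xW\,dx$. Cauchy's theorem, applied to $zW$ and $zW\ln z$, gives

$$
\int xW\,dx=0,\qquad\int|x|W\,dx=2M,\qquad\int x\ln|x|\,W\,dx=i\pi M .
$$

Dominated convergence now yields the sum rule

$$
\lim_{r\to0}\frac1{G_0(r)}\int W(z/r)\,dm=2e^{-2i\phi}M=\int_0^\infty W(ue^{i\phi})\,2u\,du. \tag{20}
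$$

Whatever their locus, the zeros thus act on analytic test functions as a line at angle $\phi$ with counting function $G_0$.

Take $W=(z+i)^{-s}$ with an integer $s\ge3$. Then $|M|=1/[(s-1)(s-2)]$ and $|W|\le\min(1,|z|^{-s})$. By (11) and (17), $G(u)\le cu^2\ell^{\lambda}$ for all $u\ge r$, where $\lambda=\max(\hat\alpha,0)+1$. Hence (20) gives

$$
c\,G_0(r)\le G(Kr)+c'K^{2-s}r^2\ell^{\lambda}.
$$

Choose $K=\ell^\delta$ with any $\delta>0$, and $s$ so large that the last term is $o(G_0)$. It follows that $G(r)\ge cr^2\ell^{\hat g_0-2\delta}$ for all small $r$. This completes the proof of (7).

To prove (C), we use $W(z)=k(ze^{-i\vartheta})$ with $0\le\vartheta\le\pi$, where

$$
k(\zeta)=\frac{\zeta^{-2}}{\cosh(\epsilon\ln\zeta)},\qquad I=\int_0^\infty k(u)\,2u\,du ,
$$

and $\epsilon$ is small and fixed. On the positive axis $k$ is positive and decreasing, with $k(1)=1$. The sum rule becomes

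$$
\int k(ze^{-i\vartheta}/r)\,dm\simeq Ie^{2i(\vartheta-\phi)}G_0(r). \tag{21}
$$

With $\tau=\tanh(\epsilon\ln u)$ we have

$$
\frac{k(ue^{i\psi})}{k(u)}=\frac{e^{-2i\psi}}{\cos\epsilon\psi+i\tau\sin\epsilon\psi}.
$$

Uniformly in $u>0$ and $|\psi|\le\pi$, this ratio is $1+O(|\psi|)$ and its real part is $\cos2\psi+O(\epsilon\psi^2)$.

First take $\vartheta=\phi$, so that $\psi=\arg z-\phi$ satisfies $|\psi|\le3\pi/4$. For small $\epsilon$ the real part is then at most $1-c\psi^2$. Writing $S(r)=\int k(|z|/r)\,dm$, we obtain from (21)

$$
S(r)\ge(I+o(1))\,G_0(r)+c\int\psi^2k(|z|/r)\,dm. \tag{22}
$$

On the other hand, $S(r)=\int_0^\infty G(ru)|k'(u)|\,du$. If $\Gamma=\limsup G/G_0$ is finite, then $S(r)\le(\Gamma I+o(1))G_0(r)$. Hence $\Gamma\ge1$, which is (8). If $\Gamma=1$, the last integral in (22) is $o(G_0)$ and

$$
S(r)\simeq IG_0(r). \tag{23}
$$

Next we show that (23) implies $G\simeq G_0$. It gives $G\le S\le cG_0$. Any sequence $r\to0$ therefore has a subsequence along which $G(ru)/G_0(r)$ converges to a nondecreasing function $\tilde G(u)\le cu^2$. By (23) and dominated convergence, $\int k(u/v)\,d\tilde G(u)=Iv^2$ for every $v>0$. Since

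$$
k(u/v)=\frac{2v^{2+\epsilon}u^{\epsilon-2}}{u^{2\epsilon}+v^{2\epsilon}},
$$

this fixes a Stieltjes transform in the variable $v^{2\epsilon}$, and so determines $\tilde G$. The solution is $\tilde G=u^2$, whence $G\simeq G_0$. When $\Gamma=1$ we also have $\int_{|z|\le r}\psi^2dm=o(G)$, so the impact angle exists and equals $\phi$.

Conversely, suppose that the zeros have impact angle $\vartheta$. Integration by parts gives

$$
\int|\arg z-\vartheta|\,k(|z|/r)\,dm\le\delta S(r)+O(r^{2+\epsilon})
$$

for every $\delta>0$. The left side of (21) is therefore $(1+o(1))S(r)+o(G_0)$. Since $S$ is positive and $|\vartheta-\phi|<\pi$, this forces $\vartheta=\phi$ and (23). Thus $G\simeq G_0$, and (C) is proved.

The first two cases of (D) follow from (7) and (C), respectively. For the third, consider a bounded, translation-invariant interaction of range $R$ on the hypercubic lattice. Freeze the spins outside a cube of side $b$, and let $E_b$ be the part of $E$ which involves spins inside it.

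The condition is that there is a constant $K$ with the following property. For every $\delta>0$, all large $b$, all frozen configurations and all real $|t|\le b^{-d/2}(\ln b)^{-K}$,

$$
\begin{gathered}
b^{-d}\operatorname{Var}E_b\ge\bar C(b^{-d/2})-(\ln b)^{\hat g_0+\delta},\\
\left\langle(E_b-\langle E_b\rangle)^4\right\rangle\le b^{2d}(\ln b)^K .
\end{gathered}\tag{24}
$$

Since $1/\nu=d/2$, the first line is a one-sided form of FSS for the specific heat. No complex temperature enters.

Given $r$, choose $b=\lfloor(r\ell^{K'})^{-2/d}\rfloor$, with $K'>K$ and $K-2K'<\hat g_0$. Then (24) applies for $|t|\le r$, and $\bar C(b^{-d/2})=\bar C(r)+O(\ell^{\hat\alpha-1}\ln\ell)$.

Pack the lattice with cubes of side $b$ separated by corridors of width $R$. Given the corridor spins, the cubes are independent. The ratio $|Z_L(x+iy)|/Z_L(x)=|\langle e^{iyE}\rangle|$, with the average taken at $t=x$, is therefore bounded by a product of one factor $\sup|\langle e^{iyE_b}\rangle|$ per cube. The supremum is over frozen configurations. If $E_b'$ is an independent copy of $E_b$,

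$$
|\langle e^{iyE_b}\rangle|^2=\langle\cos y(E_b-E_b')\rangle\le1-y^2\operatorname{Var}E_b+\tfrac23y^4\left\langle(E_b-\langle E_b\rangle)^4\right\rangle .
$$

The number of cubes per site tends to $(b+R)^{-d}$, and $r^4b^d(\ln b)^K\le cr^2\ell^{K-2K'}$. For $|x+iy|\le r$ and large $L$, it follows that

$$
V^{-1}\ln|Z_L(x+iy)|\le f_L(x)-\tfrac12y^2\bar C(r)+cr^2\ell^{\hat g_0+\delta}. \tag{25}
$$

By (4), $f(x)+f(-x)-2f(0)=x^2\bar C(r)+O(r^2\ell^{\hat g_0})$ for $|x|\le r$. Insert (25) in Jensen's formula in place of the ridge property, and let $L\to\infty$. The terms $\tfrac12x^2\bar C(r)$ and $-\tfrac12y^2\bar C(r)$ cancel on averaging over the circle. What remains is $G(r/e)\le cr^2\ell^{\hat g_0+\delta}$. With the lower bound in (7), this proves (9).

It remains to construct the examples in (B). We use three families with $|E|\le n$:

$$
z_n^{(1)}=\cosh^nt,\qquad z_n^{(2)}=\sum_{\sigma_i=\pm1}e^{(1+t)(\sigma_1+\dots+\sigma_n)^2/2n},\qquad z_n^{(3)}=1+\cosh^nt .
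$$

Their limiting specific heats $C_*(t)$ decay exponentially at large $|t|$ and equal $C_*(\pm0)+O(|t|)$ near zero. The pairs $(C_*(+0),C_*(-0))$ are $(1,1)$, $(3/2,0)$ and $(1,1)$.

Their counting functions obey $G_*(r)\le cr$, by (11). The first family has no zeros near the origin. The second is the Curie–Weiss model, whose zeros near the origin condense on a curve at angle $\pi/4$, with $G_*\simeq3r^2/8\pi$ [14]. For the third, solving $\cosh^nt=-1$ gives $G_*\simeq r^2/2\pi$.

For $s>0$ and any one of these families, form

$$
\prod_{k\ge1}z_{n_k}(2^kt),\qquad n_k=\lfloor V4^{-k}k^{s-1}\rfloor, \tag{26}
$$

omitting factors with $n_k=0$. This has the form (2), since $\sum2^kn_k\le cV$. By dominated convergence its specific heat is $\sum_kk^{s-1}C_*(2^kt)$. Splitting the sum at $2^kr=1$ gives

$$
C(\pm r)=C_*(\pm0)\,\frac{(\ell/\ln2)^s}{s}+O(\ell^{s-1}+1).
$$

The $k$th factor contributes $4^{-k}k^{s-1}G_*(2^kr)$ to $G(r)$. For any fixed $\delta>0$, the factors with $2^kr>\delta$ contribute only $O(r^2\ell^{s-1})$ in total. Thus the first family gives $G=O(r^2\ell^{s-1})$, while the other two give $G\asymp r^2\ell^s$. The second has impact angle $\pi/4$.

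Now multiply the three products, with $s=\hat\alpha$, $\hat\jmath$ and $\hat g$ respectively. If $\max(\hat\alpha-1,0)<\hat\jmath\le\hat g\le\hat\alpha$, the error $O(\ell^{\hat\alpha-1}+1)$ is $o(\ell^{\hat\jmath})$. So (4) holds with the prescribed exponents, and $G\asymp r^2\ell^{\hat g}$. This completes (B).

Omitting the third product and taking $\hat\alpha=1$, $\hat\jmath=1/2$ gives impact angle $\pi/4$ and $\hat\alpha-\hat g=1/2$. Neither case of (1) allows this value. These examples are not short-range homogeneous models. They show that the alternative in (1) does not follow from the density and impact angle of the zeros, and that (9) needs some condition such as those in (D).

We now compare with known results. The square-lattice Ising model has $C\simeq(8/\pi)\ell$ and no jump. Then (5) gives $\phi=\pi/2$ and $G_0\simeq2r^2/\pi$, in agreement with the exact density [15]. For the Curie–Weiss model, $J=3/2$ reproduces the angle and amplitude quoted above.

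The bounds (10)–(12) and the identity (18) are linear in $\ln|Z_L|$ and in the counting measure. Statements (7) and (8), with the equality case, therefore also hold for quenched averages with bounded couplings. For the random-bond Ising model, the predicted double logarithm with no jump [16] gives $\hat g_0=-1$. This matches $\hat q=0$ and $\hat\nu=1/2$.

For $O(N)$ models in four dimensions, the renormalization group predicts [17]

$$
C(\pm r)\approx\text{const}+A_\pm\ell^{\hat\alpha},\qquad\hat\alpha=\frac{4-N}{N+8},\qquad\frac{A_-}{A_+}=\frac N4\qquad(N\ne4).
$$

Here $\hat\jmath=\hat\alpha$, which explains why no extra logarithm appears. For $N<4$, these asymptotics imply $\hat g=\hat\alpha$ with no assumption on the zeros.

The identity (18) also fixes how the angle $\pi/4$ is approached. Suppose that (4) holds with $\hat\jmath=\hat\alpha$ and $J_0>0$, and that $tC'(t)\simeq-B_\pm\ell^{\hat\alpha-1}$ as $t\to\pm0$. Suppose also that near the origin $m$ lies on a curve

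$$
\arg z=\frac\pi4+\frac{\kappa+o(1)}{\ln(1/|z|)} .
$$

Take $W=(1+z/w)^{-3}$ with $w=re^{i\pi/4}$. By (C), the imaginary part of the left side of (18) is

$$
-\frac{(\kappa+o(1))G_0}{\ell}\int_0^\infty\frac{6u^2\,du}{(1+u)^4}=-\frac{(\kappa+o(1))J_0}{2\pi}\,r^2\ell^{\hat\alpha-1}.
$$

On the right side, integrate by parts and expand $C(\pm x)$ about $x=r$ to first order in $\ln(x/r)$. Use $\int_0^\infty(1+x/w)^{-2}dx=w$ and $\int_0^\infty(1+x/w)^{-2}\ln(x/r)\,dx=w\ln(w/r)$, with $we^{-i\pi}$ in place of $w$ on the negative axis. The result is

$$
\frac{r^2}{4\pi}\left[C(r)-C(-r)-\frac{i\pi}4(B_++3B_-)\,\ell^{\hat\alpha-1}+o(\ell^{\hat\alpha-1})\right].
$$

Equating imaginary parts gives $\kappa=\pi(B_++3B_-)/8J_0$. With $B_\pm=\hat\alpha A_\pm$ and $J_0=A_+-A_-$, the $O(N)$ values yield the universal prediction

$$
\kappa=\frac{\pi(3N+4)}{8(N+8)}, \tag{27}
$$

which is $7\pi/72$ for the Ising model.

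In conclusion, for $0<\alpha<1$ the relation $\hat\alpha=d(\hat q-\hat\nu)$, with $\hat q$ read from the zeros, holds for every partition function (2) with the stated specific heat. For the four-state Potts model the scaling of every low-lying zero is established by (6). For $\alpha=0$ there is never more than one extra logarithm, and (1) is replaced by (9). Its two former cases correspond to $\hat\jmath\le\hat\alpha-1$ and $\hat\jmath=\hat\alpha$. The impact angle, when it exists, is determined by the specific heat, and it exists exactly when the density of zeros attains the lower bound (8).

The results for $\alpha=0$ concern the limiting density rather than individual zeros. Condition (24) is a hypothesis which we have not verified for a particular model, and (27) rests on the renormalization-group input and the curve assumed above.

---

[1] R. Kenna, D. A. Johnston, and W. Janke, Phys. Rev. Lett. **96**, 115701 (2006).

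[2] R. Kenna, D. A. Johnston, and W. Janke, Phys. Rev. Lett. **97**, 155702 (2006); cond-mat/0608127.

[3] R. Kenna, arXiv:1205.4252; R. Kenna and B. Berche, arXiv:2404.09190.

[4] M. E. Fisher, in *Lectures in Theoretical Physics* VIIC (University of Colorado Press, Boulder, 1965), p. 1; R. Abe, Prog. Theor. Phys. **37**, 1070 (1967); **38**, 322 (1967); S. Grossmann and W. Rosenhauer, Z. Phys. **218**, 437 (1969). See also W. Janke, D. A. Johnston, and R. Kenna, cond-mat/0512352.

[5] C. Itzykson, R. B. Pearson, and J. B. Zuber, Nucl. Phys. B **220**, 415 (1983); W. Janke and R. Kenna, J. Stat. Phys. **102**, 1211 (2001).

[6] J. J. Ruiz-Lorenzo, arXiv:1702.05072; L. Moueddene, A. Donoso, and B. Berche, arXiv:2402.00427.

[7] Yu. V. Linnik and I. V. Ostrovskii, *Decomposition of Random Variables and Vectors* (AMS, Providence, 1977). For its use with zero-free regions, see M. Michelen and J. Sahasrabudhe, arXiv:1908.09020.

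[8] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, Providence, 1980).

[9] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).

[10] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977).

[11] H. Duminil-Copin and I. Manolescu, Forum Math. Pi **10**, e23 (2022); arXiv:2011.15090, Sec. 1.

[12] H.-B. Chen, H. Duminil-Copin, T. He, F. Jacopin, D. Krachun, I. Manolescu, and J. Xia, arXiv:2605.30030.

[13] H. Duminil-Copin, V. Sidoravicius, and V. Tassion, Commun. Math. Phys. **349**, 47 (2017).

[14] M. Shamis and O. Zeitouni, J. Stat. Phys. **172**, 569 (2018); arXiv:1701.02375.

[15] W. T. Lu and F. Y. Wu, J. Stat. Phys. **102**, 953 (2001); cond-mat/0001409.

[16] Vik. S. Dotsenko and Vl. S. Dotsenko, Adv. Phys. **32**, 129 (1983); B. N. Shalaev, Phys. Rep. **237**, 129 (1994).

[17] E. Brézin, J. C. Le Guillou, and J. Zinn-Justin, in *Phase Transitions and Critical Phenomena*, Vol. 6 (Academic Press, 1976); V. Privman, P. C. Hohenberg, and A. Aharony, *ibid.*, Vol. 14 (1991).
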